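\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[left=2.3cm,top=3cm,right=2.3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\udimloc}{\overline{dim}_{loc}}
\DeclareMathOperator{\ldimloc}{\underline{dim}_{loc}}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Sharp conditions for entropy averages in Moran constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the local dimensions of a measure on a Moran set in a doubling metric space are given by entropy averages. This is so for every measure if basic sets of diameter $r$ have offspring of diameter at least $r^{1+o(1/\log\log\log(1/r))}$, and the rate is optimal. This answers a question of K\"aenm\"aki, Li, and Suomala. For a class of constructions including the homogeneous ones, we obtain necessary and sufficient conditions, and we compute the local dimensions of all product measures.
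\end{abstract}

\maketitle

\section{Introduction}

A Moran set is built by repeatedly replacing each basic set with finitely many smaller ones, in steps that need not resemble one another. A measure on such a set is described by the proportions in which mass is passed on at each step. The method of local entropy averages (see \cite{LN,HS}) suggests how to read the local dimensions from these data: divide the entropy accumulated along a branch by the accumulated mean logarithmic contraction, and take the lower and upper limits.

Formulas of this kind were proved by Lou and Wu \cite{LouWu} and by Li and Wu \cite{LiWu} for Euclidean Moran measures whose contraction ratios are bounded away from zero. K\"aenm\"aki, Li, and Suomala \cite[Theorem 4.3]{KLS} proved them in doubling metric spaces, assuming exponential decay of the diameters and a square summability condition. They asked how sharp their theorem is and whether the latter condition can be removed. For measures with independent digits in a Cantor series expansion with bases $n_k$, Albeverio, Ivanenko, Lebid, and Torbin \cite[Proposition 1]{AILT} obtained the formula for the Hausdorff dimension under the condition
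\begin{equation}\label{eq:AILT}
\sum_k\Bigl(\frac{\log n_k}{\log(n_1\cdots n_k)}\Bigr)^2<\infty .
\end{equation}

The aim of this paper is to find the range of validity of the formulas. We show that they hold for every measure as soon as basic sets of diameter $r$ have offspring of diameter at least
\[
r^{1+o(1/\log\log\log(1/r))}.
\]
No assumption on the measure or on the speed of decay is needed (Theorem \ref{thm:main}). The rate cannot be relaxed, even for product measures on homogeneous Cantor sets in the line (Theorem \ref{thm:sharp}). In particular, the summability condition of \cite{KLS} can be weakened greatly but cannot be removed. For a class of spatially symmetric constructions containing the homogeneous ones, we give necessary and sufficient conditions (Theorem \ref{thm:iff}), and a replacement formula which is valid for all product measures (Theorem \ref{thm:product}). Finally, under only the standing assumptions of \cite{KLS}, the interval between the two local dimensions must meet the interval between the two limits of the entropy averages, and there is no other constraint (Theorems \ref{thm:meet} and \ref{thm:four}).

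The probabilistic ideas behind the proofs are classical. The exponential comparison of a nonnegative sum with the sum of its conditional expectations is due to Freedman \cite{Freedman}. The iterated logarithm threshold is that of Prokhorov's strong law \cite{Prokhorov}, and our use of tilted measures follows Nagaev's criterion for the strong law \cite{Nagaev}. Section \ref{sec:notation} fixes the notation, and Section \ref{sec:averages} contains the results for general constructions. Spatially symmetric constructions are treated in Section \ref{sec:symmetric}, and the examples on the line in Section \ref{sec:line}.

\section{Notation and preliminaries}\label{sec:notation}

Throughout, $X$ is a complete doubling metric space and $B(x,r)$ is a closed ball. The lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\downarrow0$ are denoted by $\ldimloc(\mu,x)$ and $\udimloc(\mu,x)$.

Let $\Sigma$ be a set of finite words which contains the empty word $\varnothing$ and is closed under taking prefixes. We write $\jjj\prec\iii$, and call $\jjj$ an \emph{offspring} of $\iii$, if $\jjj\in\Sigma$ is obtained by appending one letter to $\iii$. The number $N_\iii$ of offspring is assumed to be positive and finite. Let $\Sigma_n$ be the set of words of length $n$ in $\Sigma$, and $\Sigma_\infty$ the set of infinite words $\iii$ all of whose prefixes $\iii|_n$ lie in $\Sigma$. The cylinder of a finite word $\iii$ is $[\iii]\subset\Sigma_\infty$. Two words are \emph{incomparable} if neither is a prefix of the other.

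A family $\{E_\iii\}_{\iii\in\Sigma}$ of compact subsets of $X$ with positive diameter is a \emph{Moran construction} if
\begin{enumerate}
\item[(M1)] $E_\jjj\subset E_\iii$ whenever $\jjj\prec\iii$,
\item[(M2)] $\diam(E_{\iii|_n})\to0$ for all $\iii\in\Sigma_\infty$,
\item[(M3)] for some $C_0>0$, each $E_\iii$ contains a ball of radius $C_0\diam(E_\iii)$, and the balls of incomparable words are disjoint.
\end{enumerate}
We call it \emph{regular} if also
\begin{enumerate}
\item[(M4)] $\log\diam(E_\iii)/\log\min_{\jjj\prec\iii}\diam(E_\jjj)\to1$ uniformly as the length of $\iii$ tends to infinity.
\end{enumerate}
Every Moran construction in the sense of \cite{KLS} is a regular Moran construction in our sense. Condition (M3) also admits touching sets, such as the intervals of a Cantor series expansion. We rescale so that $\diam(E_\varnothing)=1$. The point of $\bigcap_nE_{\iii|_n}$ is denoted by $x_\iii$, and the \emph{limit set} is $E=\{x_\iii:\iii\in\Sigma_\infty\}$.

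The doubling property (see \cite{Heinonen}) and (M3) give constants $C_1,h\ge1$ with the following property. If $0<r\le R$ and $\Xi$ is a family of pairwise incomparable words whose sets have diameter at least $r$ and lie in one ball of radius $R$, then
\begin{equation}\label{eq:count}
\#\Xi\le C_1(R/r)^h .
\end{equation}
For $\jjj\prec\iii$, put $c_\jjj=\diam(E_\jjj)/\diam(E_\iii)$, and define
\[
\ell_\iii=-\log\diam(E_\iii),\qquad
\Delta_\iii=\max_{\jjj\prec\iii}\log\frac1{c_\jjj},\qquad
w_\iii=\log N_\iii+\log\frac{\max_{\jjj\prec\iii}c_\jjj}{\min_{\jjj\prec\iii}c_\jjj}.
\]
We call $w_\iii$ the \emph{weight} of $\iii$. By \eqref{eq:count},
\begin{equation}\label{eq:wDelta}
w_\iii\le\log C_1+(h+1)\Delta_\iii .
\end{equation}
By (M2) and compactness, only finitely many words satisfy $\ell_\iii\le u$. Hence in a regular construction
\begin{equation}\label{eq:small}
\max\{w_\iii+\Delta_\iii:\ell_\iii\le u\}=o(u)\quad\text{as }u\to\infty .
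\end{equation}

Let $\nu$ be a Borel probability measure on $\Sigma_\infty$, and let $\mu$ be its image under $\iii\mapsto x_\iii$. If the offspring sets are disjoint, as in \cite{KLS}, then $\nu[\iii]=\mu(E_\iii)$ and every probability measure on $E$ arises in this way. The expression ``almost all'' refers to $\nu$. We put $p_\jjj=\nu[\jjj]/\nu[\iii]$ for $\jjj\prec\iii$, and words of measure zero are omitted from all sums involving $p_\jjj$. For $\iii\in\Sigma_\infty$, let
\begin{align*}
I_n&=-\log\nu[\iii|_n], & H_n&=-\sum_{l<n}\sum_{\jjj\prec\iii|_l}p_\jjj\log p_\jjj,\\
L_n&=\ell_{\iii|_n}, & \Lambda_n&=-\sum_{l<n}\sum_{\jjj\prec\iii|_l}p_\jjj\log c_\jjj,
\end{align*}
where the \emph{levels} $l$ start from $0$. Both $I_n-H_n$ and $L_n-\Lambda_n$ are martingales, and we set
\[
D_n=|I_n-H_n|+|L_n-\Lambda_n| .
\]
Up to the indexing of the sums, the formulas of \cite[Theorem 4.3]{KLS} are
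\begin{align}
\ldimloc(\mu,x_\iii)&=\liminf_{n\to\infty}H_n/\Lambda_n,\label{eq:lower}\\
\udimloc(\mu,x_\iii)&=\limsup_{n\to\infty}H_n/\Lambda_n.\label{eq:upper}
\end{align}

We shall use the elementary bound $q^{3/4}(\log q)^2\le9q^{1/2}$ for $0<q\le1$. Treating the terms with $q_i<N^{-2}$ by this bound, we see that every probability vector satisfies
\begin{equation}\label{eq:second}
\sum_{i=1}^Nq_i(\log q_i)^2\le23(\log N)^2 .
\end{equation}

The second part of the next lemma is a pointwise version of \cite[Lemma 4.2]{KLS}; see also \cite{YKW}.

\begin{lemma}\label{lem:cylinder}
In any Moran construction, the following hold for almost all $\iii$.
\begin{enumerate}
\item $\limsup_nI_n/L_n\le h+1$.
\item If $L_{n+1}/L_n\to1$, then $\ldimloc(\mu,x_\iii)=\liminf_nI_n/L_n$ and $\udimloc(\mu,x_\iii)=\limsup_nI_n/L_n$.
\end{enumerate}
In particular, \eqref{eq:lower} and \eqref{eq:upper} hold for almost all $\iii$ such that $L_{n+1}/L_n\to1$ and $D_n=o(L_n)$.
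\end{lemma}

\begin{proof}
Let $u\in\N$. Among the words $\jjj$ with $\ell_\jjj\le u$ and $\nu[\jjj]<e^{-(h+1)u}$, the minimal ones are incomparable. By \eqref{eq:count}, the union of all these cylinders has measure at most $C_1e^{-u}$. The Borel--Cantelli lemma gives (1).

Let $n(u)$ be the least $n$ with $L_n\ge u$. Then $\mu(B(x_\iii,e^{-u}))\ge e^{-I_{n(u)}}$. Fix $\eta>0$, and let $W_u$ be the set of $\iii$ for which
\[
L_{n(u)}\le(1+\eta)u\quad\text{and}\quad e^{-I_{n(u)}}<u^{-2}e^{-h\eta u}\mu(B(x_\iii,e^{-u})).
\]
The distinct cylinders $[\iii|_{n(u)}]$ are disjoint. From each one that meets $W_u$, select one $\iii\in W_u$. If $y\in B(x_\iii,e^{-u})$, then $E_{\iii|_{n(u)}}\subset B(y,2e^{-u})$. By \eqref{eq:count}, no point belongs to more than $C_12^he^{h\eta u}$ of the selected balls $B(x_\iii,e^{-u})$. Therefore $\nu(W_u)\le C_12^hu^{-2}$.

If $L_{n+1}/L_n\to1$, then $L_{n(u)}/u\to1$. Applying the Borel--Cantelli lemma for a sequence $\eta\downarrow0$, we get
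\[
-\log\mu(B(x_\iii,e^{-u}))=I_{n(u)}+o(u)
\]
for almost all such $\iii$. Since $I_{n(u)}\le I_n\le I_{n(u+1)}$ for $u=\lfloor L_n\rfloor$, this proves (2). Finally, $D_n=o(L_n)$ and (1) imply $I_n/L_n-H_n/\Lambda_n\to0$.
\end{proof}

\section{Local dimensions via entropy averages}\label{sec:averages}

A \emph{chain} is a set of prefixes of a single infinite word. Let $m_k(\eps)$ be the least cardinality of a chain $F$ such that $\ell_\iii\le2^k$ for all $\iii\in F$ and $\sum_{\iii\in F}w_\iii\ge\eps2^k$. If there is no such chain, put $m_k(\eps)=\infty$. Our main condition, which involves no measure, is
\begin{equation}\label{eq:C}
\sum_{k=1}^\infty e^{-m_k(\eps)}<\infty\quad\text{for every }\eps>0 .
\end{equation}
For comparison with earlier work, we also put $v_\iii=\sum_{\jjj\prec\iii}p_\jjj((\log p_\jjj)^2+(\log c_\jjj)^2)$.

\begin{theorem}\label{thm:main}
Suppose that $\{E_\iii\}_{\iii\in\Sigma}$ is a Moran construction in a complete doubling metric space and $\nu$ is a probability measure on $\Sigma_\infty$. Then $D_n=o(L_n)$, \eqref{eq:lower}, and \eqref{eq:upper} hold
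\begin{enumerate}
\item for almost all $\iii$ such that $\Delta_{\iii|_n}=o(L_n/\log\log L_n)$;
\item for almost all $\iii$, if the construction is regular and satisfies \eqref{eq:C};
\item for almost all $\iii$ such that $\sum_{l:L_l\le2^k}v_{\iii|_l}\le V_k4^k$ for all large $k$, if the construction is regular and $(V_k)$ is a fixed nonnegative sequence with $\sum_kV_k^K<\infty$ for some $K\ge1$.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) The hypotheses of \cite[Theorem 4.3]{KLS} are that $\liminf_nL_n/n>0$ for all $\iii$ and $\sum_nn^{-2}\overline v_n<\infty$, where $\overline v_n=\max_{\iii\in\Sigma_n}v_\iii$. (The second is printed there with $c_\iii$ in place of $c_\jjj$, and the printed version implies this one.) For each $M\in\N$, the numbers $V_k=4^{-k}\sum_{l\le M2^k}\overline v_l$ are then summable. Each $\iii$ satisfies the inequality in case (3) for some $M$, so that theorem is contained in the case $K=1$. By \eqref{eq:second}, so is the result under \eqref{eq:AILT}.

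(2) Consider a Cantor series with $\log n_k\sim\exp(k^a)$, where $a>0$. The summability condition of \cite{KLS} always fails, and \eqref{eq:AILT} requires $a<\frac12$. Case (1) of Theorem \ref{thm:main} covers all $a<1$, which is the whole range in which the construction is regular.
\end{remark}

The proof is based on the quantities
\[
\psi_\iii(t)=\log\Bigl(\sum_{\jjj\prec\iii}p_\jjj^{1+t}\sum_{\jjj\prec\iii}p_\jjj^{1-t}\sum_{\jjj\prec\iii}p_\jjj c_\jjj^{t}\sum_{\jjj\prec\iii}p_\jjj c_\jjj^{-t}\Bigr),
\qquad \Psi_n(t)=\sum_{l<n}\psi_{\iii|_l}(t).
\]
For an infinite set $\KK\subset\N$, we write $\limsup_\KK$ for the upper limit along those $n$ for which $\lceil\log_2L_n\rceil\in\KK$.

\begin{lemma}\label{lem:exp}
Let $0<\eps\le\frac14$ and $0<t_k\le\frac14$, and suppose that $\sum_{k\in\KK}\exp(-\eps t_k2^k)<\infty$. Then
\begin{equation}\label{eq:conclusion}
\limsup\nolimits_\KK D_n/L_n\le4(h+6)\eps
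\end{equation}
for almost all $\iii$ such that
\begin{equation}\label{eq:Psi}
\Psi_n(t_k)\le\eps t_k(2^k+H_n+\Lambda_n)\quad\text{whenever $k\in\KK$ is large and }L_n\le2^k .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\jjj\prec\iii$ with probability $p_\jjj$, and let $Y$ be one of $\pm\log p_\jjj$ and $\pm\log c_\jjj$. The four numbers $\log\EE e^{t(Y-\EE Y)}$ are nonnegative and add up to $\psi_\iii(t)$. Hence
\[
\exp\bigl(\pm t(I_n-H_n)-\Psi_n(t)\bigr)\quad\text{and}\quad\exp\bigl(\pm t(L_n-\Lambda_n)-\Psi_n(t)\bigr)
\]
are nonnegative supermartingales starting from $1$. By the maximal inequality and the Borel--Cantelli lemma, almost surely
\[
D_n\le2\eps2^k+2\Psi_n(t_k)/t_k
\]
for all large $k\in\KK$ and all $n$. Take $k=\lceil\log_2L_n\rceil$, so that $2^k<2L_n$. Since $H_n+\Lambda_n\le I_n+L_n+D_n$, the assumption \eqref{eq:Psi} gives $D_n\le2\eps(5L_n+I_n+D_n)$. Thus $D_n\le4\eps(5L_n+I_n)$, and Lemma \ref{lem:cylinder}(1) finishes the proof.
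\end{proof}

The next estimate treats large and small weights separately. The doubling property is what controls offspring of very small probability.

\begin{lemma}\label{lem:Psi}
There is a constant $C_2$ such that for all $\theta\ge1$, $0<t\le\frac14$, and $n\in\N$,
\[
\Psi_n(t)\le t\sum_{\substack{l<n\\ w_{\iii|_l}>\theta}}w_{\iii|_l}
+t^2e^{2ht\theta}\min\Bigl\{2h\theta(H_n+\Lambda_n),\sum_{l<n}v_{\iii|_l}\Bigr\}+C_2t^2(L_n+1).
\]
\end{lemma}

\begin{proof}
The four sums in the definition of $\psi_\iii(t)$ are at most $1$, $N_\iii^t$, $(\max c_\jjj)^t$, and $(\min c_\jjj)^{-t}$, respectively. So $\psi_\iii(t)\le tw_\iii$, which accounts for the first term.

Call a word \emph{light} if its weight is at most $\theta$. For an offspring $\jjj$ of a light word $\iii$, put $\xi=-\log p_\jjj$ and $\zeta=\log(\max_{\jjj'\prec\iii}c_{\jjj'}/c_\jjj)$. Then $0\le\zeta\le\min\{\theta,-\log c_\jjj\}$. Using $\log y\le y-1$ and $e^y+e^{-y}-2\le y^2e^y$ for $y\ge0$, we get
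\[
\psi_\iii(t)\le t^2\,\EE\bigl(\xi^2e^{t\xi}+\zeta^2e^{t\zeta}\bigr).
\]
The contribution of $\zeta$, together with that of the values $\xi\le2h\theta$, is at most
\[
t^2e^{2ht\theta}\min\{2h\theta\,\EE(\xi+\zeta),v_\iii\}.
\]
This accounts for the second term. The values $\xi>2h\theta$ occur only if $N_\iii\ge2$, and they contribute at most
\[
t^2\sum_{p_\jjj<e^{-2h\theta}}p_\jjj^{3/4}(\log p_\jjj)^2\le9t^2N_\iii e^{-h\theta}\le18t^2(N_\iii-1)e^{-h\theta}.
\]

Now let $\iii\in\Sigma_\infty$. It remains to show that the sum of $N_{\iii|_l}-1$ over the light words $\iii|_l$ with $l<n$ is $O(e^{h\theta}(L_n+1))$. Fix an integer $0\le u\le L_n$ and consider the levels with $u\le L_l<u+1$. The last of them, if light, contributes at most $e^\theta$. For any other light one we have $L_{l+1}<u+1$, so the sets of all offspring of $\iii|_l$ have diameter at least $e^{-u-1-\theta}$. As $l$ varies, the offspring other than $\iii|_{l+1}$ are pairwise incomparable, and their sets lie in $B(x_\iii,e^{-u})$. By \eqref{eq:count}, there are at most $C_1e^{h(1+\theta)}$ of them. Summing over $u$ completes the proof.
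\end{proof}

\begin{lemma}\label{lem:threshold}
Let $0<\eps\le\frac14$ and $\delta=\eps^2/(12h)$. Suppose that $\theta_k\to\infty$ and $\sum_{k\in\KK}\exp(-2\delta2^k/\theta_k)<\infty$. Then \eqref{eq:conclusion} holds for almost all $\iii$ such that
\begin{equation}\label{eq:heavy}
\sum_{l:\,L_l\le2^k,\ w_{\iii|_l}>\theta_k}w_{\iii|_l}\le\delta2^k\quad\text{for all large }k\in\KK .
\end{equation}
\end{lemma}

\begin{proof}
Put $t_k=\eps/(6h\theta_k)$, so that $\eps t_k2^k=2\delta2^k/\theta_k$ and $t_k\to0$. If $k\in\KK$ is large and $L_n\le2^k$, then Lemma \ref{lem:Psi} gives
\[
\Psi_n(t_k)/t_k\le\delta2^k+\tfrac\eps3e^{\eps/3}(H_n+\Lambda_n)+C_2t_k(2^k+1).
\]
Hence \eqref{eq:Psi} holds, and Lemma \ref{lem:exp} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In each case $L_{n+1}/L_n\to1$. By Lemma \ref{lem:cylinder}, it is enough to prove \eqref{eq:conclusion} with $\KK=\N$ for each fixed $0<\eps\le\frac14$. Let $\delta=\eps^2/(12h)$.

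(1) Take $\theta_k=\delta2^k/\log k$ for $k\ge2$. The series in Lemma \ref{lem:threshold} is $\sum k^{-2}$. By \eqref{eq:wDelta} and the assumption, $\max\{w_{\iii|_l}:L_l\le2^k\}=o(2^k/\log k)$. So the sum in \eqref{eq:heavy} is empty for large $k$.

(2) Take $\theta_k=\max\{k,2\delta2^k/m_k(\delta)\}$. The series in Lemma \ref{lem:threshold} converges by \eqref{eq:C}, and $m_k(\delta)\ge2$ for large $k$. Suppose that the inequality in \eqref{eq:heavy} fails for such a $k$. Then $m_k(\delta)$ is finite, and at most
\[
\lceil\delta2^k/\theta_k\rceil\le\lceil m_k(\delta)/2\rceil<m_k(\delta)
\]
of the terms already have sum at least $\delta2^k$. This contradicts the definition of $m_k(\delta)$.

(3) We may assume that $V_k\ge k^{-2}$. Let $\theta_k=1+\max\{w_\jjj:\ell_\jjj\le2^k\}$, which is $o(2^k)$ by \eqref{eq:small}. For large $k$, put $t_k=(K/\eps)2^{-k}\log(1/V_k)$. The series in Lemma \ref{lem:exp} is then $\sum V_k^K$, and $e^{2ht_k\theta_k}=V_k^{-o(1)}$. For $L_n\le2^k$, Lemma \ref{lem:Psi} gives
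\[
\Psi_n(t_k)\le(K/\eps)^2V_k^{1-o(1)}(\log V_k)^2+o(1)=o(1).
\]
Since $\eps t_k2^k\to\infty$, we have \eqref{eq:Psi}.
\end{proof}

Part of the conclusion survives in every regular construction.

\begin{theorem}\label{thm:meet}
Suppose that the Moran construction is regular and $\nu$ is any probability measure. Then, for almost all $\iii$,
\[
\ldimloc(\mu,x_\iii)\le\limsup_{n\to\infty}H_n/\Lambda_n\quad\text{and}\quad\liminf_{n\to\infty}H_n/\Lambda_n\le\udimloc(\mu,x_\iii).
\]
In particular, the local dimension equals $\lim_nH_n/\Lambda_n$ at almost all points where both exist.
\end{theorem}

\begin{proof}
Let $\theta_k=k+\max\{w_\jjj:\ell_\jjj\le2^k\}=o(2^k)$. Choose $\KK=\{k_1<k_2<\cdots\}$ with $\theta_{k_i}\le2^{k_i}/i$. Lemma \ref{lem:threshold} then applies for every $\eps$. By regularity, $(L_n)$ visits $(2^{k-1},2^k]$ for all large $k$. Hence, almost surely, $I_n/L_n-H_n/\Lambda_n\to0$ along a subsequence. The claim follows from Lemma \ref{lem:cylinder}.
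\end{proof}

\section{Dimensions in spatially symmetric constructions}\label{sec:symmetric}

In this section all constructions are regular and \emph{spatially symmetric}. The latter means that each word $\iii$ of length $l$ has the offspring $\iii1,\dots,\iii N_l$, and that the ratios $c_{\iii i}=c_{l,i}$ depend only on $l$ and $i$. We order them so that $c_{l,1}\ge\dots\ge c_{l,N_l}$, and put
\[
a_l=\log N_l,\quad b_l=\log\frac{c_{l,1}}{c_{l,N_l}},\quad w_l=a_l+b_l,
\]
\[
A_n=\sum_{l<n}a_l,\quad T_n=-\sum_{l<n}\log c_{l,1},\quad S_n=T_n+\sum_{l<n}w_l .
\]
For every measure, $L_n$ and $\Lambda_n$ lie in $[T_n,S_n]$, and $H_n\le A_n\le S_n$. Regularity gives $S_{n+1}-S_n=o(T_n)$. We group the levels into the blocks $\BB_0=\{l:T_l\le1\}$ and $\BB_k=\{l:2^{k-1}<T_l\le2^k\}$. The weight of a set of levels is the sum of the corresponding $w_l$. Since $L_l\ge T_l$, with equality along the word $111\cdots$, the number $m_k(\eps)$ is the least cardinality of a subset of $\BB_0\cup\dots\cup\BB_k$ of weight at least $\eps2^k$.

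The construction is \emph{homogeneous} if $b_l=0$ for all $l$. It is \emph{balanced} if $\sum_{l<n}b_l=O(T_n)$, that is, if the logarithms of all diameters in a given generation are uniformly comparable. In the balanced case, \eqref{eq:count} applied to $\Sigma_n$ gives a constant $C_3\ge1$ such that
\begin{equation}\label{eq:balanced}
S_n\le C_3T_n\quad\text{for all large }n .
\end{equation}
We say that $\nu$ is a \emph{product measure} if $p_{\iii i}=p_{l,i}$ depends only on $i$ and the length $l$ of $\iii$.

We first compute the local dimensions of product measures without assuming \eqref{eq:C}. For $s\ge0$, define
\[
\Phi_n^\pm(s)=\inf_{0\le t\le1/2}\ \prod_{l<n}\sum_ip_{l,i}\bigl(p_{l,i}c_{l,i}^{-s}\bigr)^{\pm t},
\qquad
\Gamma^\pm(s)=\sum_k\max_{n\in\BB_k}\Phi_n^\pm(s).
\]
The product is the expectation of $\exp(\mp t(I_n-sL_n))$. By Markov's inequality,
\begin{equation}\label{eq:chernoff}
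\nu\{\pm(I_n-sL_n)\le0\}\le\Phi_n^\pm(s).
\end{equation}

\begin{theorem}\label{thm:product}
Suppose that the construction is regular, spatially symmetric, and balanced, and that $\nu$ is a product measure. Then, for almost all $\iii$,
\[
\ldimloc(\mu,x_\iii)=\sup\{s:\Gamma^+(s)<\infty\},\qquad
\udimloc(\mu,x_\iii)=\inf\{s:\Gamma^-(s)<\infty\},
\]
where $\sup\emptyset=0$.
\end{theorem}

\begin{proof}
Fix $s$ and a sign. Write $Z_n=\pm(I_n-sL_n)$, $\Phi_n=\Phi_n^\pm(s)$, and $\Gamma=\Gamma^\pm(s)$. By Lemma \ref{lem:cylinder}, it suffices to show that almost surely $\liminf_nZ_n/L_n$ is nonnegative if $\Gamma<\infty$, and nonpositive if $\Gamma=\infty$. Fix $\eta>0$.

Assume that $\Gamma<\infty$. By \eqref{eq:balanced}, we can mark a bounded number of elements in each block so that every large $n$ lies between marked elements $n'\le n\le n''$ with $S_{n''}-S_{n'}\le\eta T_n$. Then $L_{n''}-L_{n'}\le\eta L_n$. By \eqref{eq:chernoff} and the Borel--Cantelli lemma, $Z$ is almost surely positive at all large marked elements. For the sign $+$, this gives $I_n\ge I_{n'}\ge s(1-\eta)L_n$. For the sign $-$, it gives $I_n\le I_{n''}\le s(1+\eta)L_n$. Letting $\eta\downarrow0$ settles this case.

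Assume that $\Gamma=\infty$, and let $n_k\in\BB_k$ maximize $\Phi_n$. Choose $M\in\N$ so that $S_{n_{k-M}}\le\eta2^k$ for large $k$. Put $Y_k=Z_{n_k}-Z_{n_{k-M}}$ and $f(t)=\log\EE e^{-tY_k}$ for $0\le t\le\frac12$. Bounding each factor as at the start of the proof of Lemma \ref{lem:Psi}, we get $\EE e^{-tZ_n}\le e^{t(1+s)S_n}$. By independence,
\begin{equation}\label{eq:f}
f(t)\ge\log\Phi_{n_k}-t(1+s)\eta2^k .
\end{equation}

Under the tilted measure $d\nu_t=e^{-tY_k-f(t)}d\nu$, the mean of $Y_k$ is $-f'(t)$. The letters remain independent, and on the levels that enter $Y_k$ their probabilities $q_{l,i}$ are proportional to $p_{l,i}^{1\pm t}c_{l,i}^{\mp st}$. Thus $\log p_{l,i}$ equals $(\log q_{l,i}\pm st\log c_{l,i})/(1\pm t)$ plus a constant. By \eqref{eq:second}, the $l$th summand of $Y_k$ has $\nu_t$-variance $O(w_l^2)$. So the variance of $Y_k$ is $O(S_{n_k}\max_{l<n_k}w_l)=o(4^k)$, uniformly in $t$. For large $k$, Chebyshev's inequality yields
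\[
\nu_t\{|Y_k+f'(t)|\le\eta2^k\}\ge\tfrac12 .
\]

Let $y=(2+s)\eta2^k$. There are three possibilities. If $-f'(0)\le y$, then $\nu\{Y_k\le y+\eta2^k\}\ge\frac12\ge\frac12\Phi_{n_k}$. If $-f'(t)=y$ for some $t$, then \eqref{eq:f} gives
\[
\nu\{Y_k\le y+\eta2^k\}\ge\tfrac12e^{f(t)+t(y-\eta2^k)}\ge\tfrac12\Phi_{n_k}.
\]
Otherwise $-f'>y$ on $[0,\frac12]$. Then $f(\frac12)\le-y/2$, and \eqref{eq:f} gives $\Phi_{n_k}\le\exp(-\eta2^{k-1})$, which is summable. It follows that
\[
\sum_k\nu\{Y_k\le(3+s)\eta2^k\}=\infty .
\]
These events are independent within each residue class modulo $M$, so almost surely infinitely many of them occur. By Lemma \ref{lem:cylinder}(1), $|Z_{n_{k-M}}|\le(h+2+s)\eta2^k$ for large $k$. As $L_{n_k}\ge2^{k-1}$, we obtain $\liminf_nZ_n/L_n\le2(h+5+2s)\eta$. Letting $\eta\downarrow0$ finishes the proof.
\end{proof}

We next prove a converse to Theorem \ref{thm:main}(2).

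\begin{theorem}\label{thm:iff}
Suppose that the construction is regular and spatially symmetric.
\begin{enumerate}
\item We have $D_n=o(L_n)$ almost everywhere for every $\nu$ if and only if \eqref{eq:C} holds.
\item If the construction is homogeneous, then \eqref{eq:upper} holds almost everywhere for every $\nu$ if and only if \eqref{eq:C} holds.
\item If the construction is balanced and $\dimh(E)>0$, then each one of \eqref{eq:lower} and \eqref{eq:upper} holds almost everywhere for every $\nu$ if and only if \eqref{eq:C} holds.
\end{enumerate}
If \eqref{eq:C} fails, then each of these properties fails almost everywhere for some product measure.
\end{theorem}

The following lemma selects the levels on which the counterexamples are built.

\begin{lemma}\label{lem:select}
Suppose that \eqref{eq:C} fails. For every sufficiently small $\eps>0$, there are an infinite set $J\subset\N$ whose gaps tend to infinity, and sets $F_j\subset\BB_j$ for $j\in J$, such that $\#F_j\le j$, $N_l\ge2$ for $l\in F_j$, and
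\[
\sum_{l\in F_j}w_l=(\eps+o(1))2^j,\qquad\sum_{j\in J}6^{-\#F_j}=\infty .
\]
\end{lemma}

\begin{proof}
Let $r_j$ be the least cardinality of a subset of $\BB_j$ of weight greater than $\eps2^j$, with $r_j=\infty$ if there is none. We claim that $\sum_j6^{-r_j}<\infty$ implies $\sum_ke^{-m_k(13\eps)}<\infty$.

Choose $j_0\ge1$ so that $r_j\ge2$ for $j\ge j_0$. Put $q_j=r_j-1$ for $j\ge j_0$, and $q_j=1$ for $j<j_0$. Let $u_k=\min_{j\le k}(3/2)^{k-j}q_j$. Then
\[
\sum_k6^{-u_k}\le\sum_j6^{-q_j}\sum_{i\ge0}6^{1-(3/2)^i}<\infty .
\]
Suppose that $F\subset\BB_0\cup\dots\cup\BB_k$ and $\#F\le2u_k$. For $j_0\le j\le k$, the set $F\cap\BB_j$ splits into at most $3(3/2)^{k-j}$ sets with at most $q_j$ elements each. Each of these has weight at most $\eps2^j$. Hence $F$ has weight at most $12\eps2^k+O(1)$, and $m_k(13\eps)>2u_k$ for large $k$. Since $e^2>6$, the claim follows.

As \eqref{eq:C} fails and $m_k(\eps)$ is nondecreasing in $\eps$, we have $\sum_j6^{-r_j}=\infty$ for all small $\eps$. The series still diverges after we discard the indices with $r_j>j$. For each $M$, it diverges along some residue class modulo $M$. Joining finite pieces of these classes, each with sum at least $1$ and placed far beyond the previous piece, gives $J$. Let $F_j$ be a set realizing $r_j$. By minimality, it contains no level with $N_l=1$. Also by minimality, its weight exceeds $\eps2^j$ by at most $\max_{l\in\BB_j}w_l=o(2^j)$.
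\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Sufficiency is Theorem \ref{thm:main}(2). Assume that \eqref{eq:C} fails, and take $\eps$, $J$, and $F_j$ from Lemma \ref{lem:select}. Let $e_j=1+\max\BB_j$, so that $T_{e_j}=(1+o(1))2^j$.

Our product measures have three types of levels. A level is \emph{frozen} if $p_{l,1}=1$, \emph{uniform} if $p_{l,i}=1/N_l$ for all $i$, and \emph{mixed} if
\[
p_{l,i}=\tfrac13\bigl(\mathbf 1_{\{i=1\}}+\mathbf 1_{\{i=N_l\}}+1/N_l\bigr).
\]
On a mixed level, the entropy lies between $a_l/3$ and $a_l/3+\log3$. The mean $\overline b_l$ of $\log(c_{l,1}/c_{l,i})$ lies between $b_l/3$ and $2b_l/3$. Moreover, $-\log p_{l,i}$ is at most $\log3$ for $i\in\{1,N_l\}$, and equals $a_l+\log3$ for the other letters.

(1) Let the levels in $\bigcup_jF_j$ be mixed and all others frozen. Since the gaps of $J$ tend to infinity, the sets $F_i$ with $i<j$ contribute $o(2^j)$ to each of $I_n$, $H_n$, $L_n-T_n$, and $\Lambda_n-T_n$. Consider the event that the letter $1$ is chosen on all levels of $F_j$. These events are independent and have probability at least $3^{-\#F_j}$, so almost surely infinitely many of them occur. On the $j$th event, with $n=e_j$, we have $L_n=(1+o(1))2^j$ and
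\[
D_n\ge(H_n-I_n)+(\Lambda_n-L_n)\ge\tfrac13\sum_{l\in F_j}(a_l+b_l)-o(2^j).
\]
Thus $\limsup_nD_n/L_n\ge\eps/3$ almost surely.

(2) We use the same measure. Now $L_n=\Lambda_n=T_n$ and $w_l=a_l$. If $j$ is the largest element of $J$ with $2^{j-1}<T_n$, then $H_n\le(\eps/3+o(1))2^j$. Hence $\limsup_nH_n/\Lambda_n\le2\eps/3$. Consider the event that a letter other than $1$ and $N_l$ is chosen on every level $l\in F_j$ with $N_l\ge4$. It has probability at least $6^{-\#F_j}$, and on it $I_{e_j}\ge(\eps-o(1))2^j$. Therefore $\udimloc(\mu,x_\iii)\ge\eps$ almost surely.

(3) The $n$th generation covers $E$ by $e^{A_n}$ sets of diameter at most $e^{-T_n}$. Since $\dimh(E)>0$, there is $0<\sigma\le C_3$ such that $A_n\ge\sigma T_n$ for large $n$. Put
\[
\kappa=\frac{\sigma}{3C_3},\qquad K=\frac{4C_3}{\kappa},\qquad K'=\frac{4C_3K}{\sigma}.
\]
We may assume that $\eps<\kappa/3$. Let $G_j=\{l:2^j<T_l\le K2^j\}$ and $e_j^*=1+\max G_j$. Discarding finitely many elements of $J$, we may assume that consecutive elements $j<j'$ satisfy $K'2^j<2^{j'-1}$, and that $j$ is as large as needed below.

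For $J'\subset J$, define a product measure $\nu_{J'}$ as follows. The levels of $F_j$, $j\in J'$, are mixed. To disprove \eqref{eq:lower} (the \emph{lower case}), we make the levels of $G_j$, $j\in J'$, frozen and all remaining levels uniform. To disprove \eqref{eq:upper} (the \emph{upper case}), we make the levels of $G_j$, $j\in J'$, uniform and all remaining levels frozen. For these measures $H_n$ and $\Lambda_n$ are deterministic. Let $R_n^j$ be the value of $H_n/\Lambda_n$ for $\nu_{\{j\}}$, considered for those $n$ with $T_n>2^{j-1}$. If $j$ is the largest element of $J'$ with $2^{j-1}<T_n$, then the value for $\nu_{J'}$ is
\begin{equation}\label{eq:R}
H_n/\Lambda_n=R_n^j+o(1)\quad\text{as }j\to\infty .
\end{equation}
Indeed, by \eqref{eq:balanced}, the sets $F_i\cup G_i$ with $i<j$ change $H_n$ and $\Lambda_n$ by only $o(2^j)$.

In the lower case, we have the following bounds.
\begin{itemize}
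\item If $n\le e_j$, then $H_n\ge A_n/3$, so $R_n^j\ge\kappa$.
\item If $T_n>K'2^j$, then $H_n\ge A_n-A_{e_j^*}\ge\sigma T_n-2C_3K2^j\ge\sigma T_n/2$, so $R_n^j\ge\kappa$.
\item If $n=e_j^*$, then $H_n\le A_{e_j}\le2C_32^j$ and $\Lambda_n\ge K2^j$, so $R_n^j\le\kappa/2$.
\item If $n\ge e_j$ and $T_n\le K'2^j$, then $H_n\ge A_{e_j}/3$, so $R_n^j\ge\kappa/K'$.
\end{itemize}
In the upper case, $R_n^j\le3\eps<\kappa$ for $n\le e_j$. At $n=e_j^*$ we have $H_n\ge A_n-A_{e_j}\ge\sigma T_n/2$, so $R_n^j\ge\kappa$. After $e_j^*$ the quotient does not increase.

Let $\rho_j=\min_nR_n^j$ in the lower case and $\rho_j=\max_nR_n^j$ in the upper case. In both cases we have shown that $\kappa/K'\le\rho_j\le C_3$, and that $\rho_j$ is attained at some $n_j\ge e_j$ with $T_{n_j}\le K'2^j$. Put
\[
\beta=\frac{\kappa}{3K'},\qquad\eta=\frac{\beta\eps}{8C_3K'} .
\]
By the pigeonhole principle, there is $\rho\in[\kappa/K',C_3]$ such that $J'=\{j\in J:|\rho_j-\rho|\le\eta\}$ satisfies $\sum_{j\in J'}6^{-\#F_j}=\infty$. Let $\nu=\nu_{J'}$. By \eqref{eq:R},
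\begin{equation}\label{eq:averages}
\liminf_nH_n/\Lambda_n\ge\rho-\eta\ \text{ (lower case)},\qquad
\limsup_nH_n/\Lambda_n\le\rho+\eta\ \text{ (upper case)}.
\end{equation}

Let $Z_n=I_n-\rho L_n$ and $j\in J'$. Both $L_{n_j}$ and $\Lambda_{n_j}$ are at most $C_3K'2^j$. Together with \eqref{eq:R}, this gives
\[
|\EE Z_{n_j}|\le(\beta\eps/8+o(1))2^j\quad\text{and}\quad2\eta L_{n_j}\le\beta\eps2^j/4 .
\]
On a mixed level, the mean increment of $Z$ exceeds the increment at the letter $N_l$ by
\[
a_l/3+\rho(b_l-\overline b_l)+O(1)\ge\beta w_l-O(1).
\]
So conditioning on choosing $N_l$ at every $l\in F_j$ lowers the mean of $Z_{n_j}$ by at least $(\beta\eps-o(1))2^j$. Since $p_{l,N_l}/(1-p_{l,N_l})\in[\frac12,1]$, conditioning on avoiding $N_l$ at every $l\in F_j$ raises the mean by at least $(\beta\eps/2-o(1))2^j$. Each of these two events has probability at least $3^{-\#F_j}$. Under either conditioning, the increments of $Z$ are independent, and the $l$th one ranges over an interval of length $O(w_l)$. The conditional variance of $Z_{n_j}$ is thus $o(4^j)$. By Chebyshev's inequality, for large $j\in J'$ both events
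\[
\{I_{n_j}\le(\rho-2\eta)L_{n_j}\}\quad\text{and}\quad\{I_{n_j}\ge(\rho+2\eta)L_{n_j}\}
\]
have probability at least $\frac12\,3^{-\#F_j}$.

The $n_j$ lie in distinct blocks, so \eqref{eq:chernoff} gives $\Gamma^+(\rho-2\eta)=\Gamma^-(\rho+2\eta)=\infty$. By the divergent case in the proof of Theorem \ref{thm:product}, almost surely $\ldimloc(\mu,x_\iii)\le\rho-2\eta$ and $\udimloc(\mu,x_\iii)\ge\rho+2\eta$. In view of \eqref{eq:averages}, the formula in question fails.
\end{proof}

\begin{remark}
(1) If the construction is balanced and $\dimh(E)=0$, then \eqref{eq:lower} holds trivially. Indeed, Lemma \ref{lem:cylinder} applied to the uniform measure shows that $\liminf_nA_n/T_n=0$, so both sides of \eqref{eq:lower} vanish almost everywhere for every $\nu$. Thus Theorem \ref{thm:iff} decides both formulas for all regular homogeneous constructions.

(2) Outside the classes in Theorem \ref{thm:iff}, we prove only that \eqref{eq:C} is sufficient for \eqref{eq:lower} and \eqref{eq:upper}. We do not obtain a necessary and sufficient condition for an arbitrary individual construction.
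\end{remark}

\section{Sharpness on the real line}\label{sec:line}

Given integers $N_l\ge2$, start from $[0,1]$ and replace each interval of generation $l$ by $N_l$ equally spaced, disjoint, closed subintervals of relative length $1/(2N_l)$. We call this the \emph{Cantor construction} of $(N_l)$. It is homogeneous, and $T_{l+1}=T_l+\log(2N_l)$. If $T_{l+1}/T_l\to1$, then it is a Moran construction in the sense of \cite{KLS}. It also satisfies the decay assumption made there, since $T_n\ge n\log4$.

The first result shows that no monotone bound on $\Delta_\iii$ weaker than the one in Theorem \ref{thm:main}(1) is sufficient. It applies, for instance, to $\varphi(u)=cu/\log\log u$ for large $u$, with any $c>0$.

\begin{theorem}\label{thm:sharp}
Let $\varphi\colon[0,\infty)\to(0,\infty)$ increase to infinity, and let $\varphi(u)/u$ decrease to zero. Suppose that
\[
\limsup_{u\to\infty}\frac{\varphi(u)\log\log u}{u}>0 .
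\]
Then there is a regular Cantor construction, with $\Delta_\iii\le\varphi(\ell_\iii)$ for all sufficiently long words, in which each of \eqref{eq:lower} and \eqref{eq:upper} fails almost everywhere for some product measure.
\end{theorem}

\begin{proof}
Let $N_l=\max\{2,\lfloor\frac12e^{\varphi(T_l)}\rfloor\}$. The construction is regular and satisfies the stated bound. Moreover, $w_l=\varphi(T_l)+O(1)$ and $A_n/T_n\to1$. Lemma \ref{lem:cylinder} applied to the uniform measure gives $\dimh(E)=1$. By Theorem \ref{thm:iff}(3), it remains to disprove \eqref{eq:C}.

The sequence $u_k=2^k/\varphi(2^k)$ is nondecreasing. By assumption, there is $M\ge1$ such that $u_k\le M\log k$ for infinitely many $k$. For large $j$, the block $\BB_j$ has weight $(1+o(1))2^{j-1}$, and each of its levels has weight at least $\varphi(2^{j-1})/2\ge\varphi(2^j)/4$. With $\eps=1/(8M)$, it follows that $m_j(\eps)\le4\eps u_j+1$. For infinitely many $k$, we therefore have $e^{-m_j(\eps)}\ge e^{-1}k^{-1/2}$ whenever $k/2\le j\le k$. So the series in \eqref{eq:C} diverges.
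\end{proof}

The last result shows that Theorem \ref{thm:meet} cannot be improved. For example, the entropy averages may converge to $1$ for a measure of Hausdorff dimension $0$. They may also converge to $0$ for a measure of packing dimension $1$, or fail to converge for an exact dimensional measure.

\begin{theorem}\label{thm:four}
There is a regular Cantor construction with the following property. For any two intersecting intervals $[\underline\alpha,\overline\alpha]$ and $[\underline\beta,\overline\beta]$ in $[0,1]$, there is a measure $\nu$ such that, for almost all $\iii$,
\[
\liminf_{n\to\infty}\frac{H_n}{\Lambda_n}=\underline\alpha,\quad
\limsup_{n\to\infty}\frac{H_n}{\Lambda_n}=\overline\alpha,\quad
\ldimloc(\mu,x_\iii)=\underline\beta,\quad
\udimloc(\mu,x_\iii)=\overline\beta .
\]
\end{theorem}

\begin{proof}
Choose integers $g_j\ge2$ tending to infinity so slowly that $g_j^{g_j^2}\le16j$. Divide the levels into consecutive intervals $P_1,P_2,\dots$ with $\#P_j=g_j^2$. For $l\in P_j$, let
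\[
M_l=\lceil\exp(T_l/g_j)\rceil,\qquad N_l=2M_l,\qquad\tau_l=T_{l+1}-T_l .
\]
Then $T_l/g_j\le\tau_l\le T_l/g_j+O(1)$ and $T_l\ge l\ge j-1$. Hence $\tau_l=o(T_l)$, so the construction is regular, and $\log g_j=o(\tau_l)$. During $P_j$, the quantity $T$ is multiplied by at least $(1+1/g_j)^{g_j^2}\ge2^{g_j}$.

Divide the offspring on level $l$ into a left and a right half. For $\alpha\in[0,1]$, let $\pi_\alpha$ and $\pi'_\alpha$ be the uniform distributions on $\lceil M_l^\alpha\rceil$ members of the left and the right half, respectively. Note that $\log\lceil M_l^\alpha\rceil=\alpha\tau_l+O(1)$. Let $\gamma$ belong to both given intervals. Put $(\alpha_j,\beta_j)=(\underline\alpha,\underline\beta)$ for odd $j$, and $(\alpha_j,\beta_j)=(\overline\alpha,\overline\beta)$ for even $j$.

Call a word of length $l\in P_j$ \emph{active} if all its choices on the earlier levels of $P_j$ were made in the right half. Define $\nu$ by giving the offspring of an active word the distribution
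\[
(1-1/g_j)\pi_{\alpha_j}+(1/g_j)\pi'_{\beta_j},
\]
and the offspring of any other word the distribution $\pi_\gamma$.

At an inactive word, both $H$ and $I$ increase by $(\gamma+o(1))\tau_l$. At an active word, $H$ increases by $(\alpha_j+o(1))\tau_l$, and $I$ increases by $(\beta_j+o(1))\tau_l$ provided that the right half is chosen. The only remaining possibility is a step to the left from an active word. This happens at most once in each $P_j$ and increases $I$ by $O(\tau_l)=o(T_l)$. Since $T$ at least quadruples during each $P_j$, the total contribution of such steps to $I_n$ is $o(T_n)$. Consequently, all limit points of $H_n/T_n$ lie in $[\underline\alpha,\overline\alpha]$, and all limit points of $I_n/T_n$ lie in $[\underline\beta,\overline\beta]$.

Given the past, the probability of choosing the right half throughout $P_j$ is $g_j^{-g_j^2}\ge1/(16j)$. These events are therefore independent, and almost surely they occur for infinitely many odd $j$ and infinitely many even $j$. Since $2^{g_j}\to\infty$, at the end of such a $P_j$ we have $H_n/T_n=\alpha_j+o(1)$ and $I_n/T_n=\beta_j+o(1)$. As $L_n=\Lambda_n=T_n$, Lemma \ref{lem:cylinder} completes the proof.
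\end{proof}

\begin{thebibliography}{99}
\bibitem{Freedman}
D.~Freedman.
Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product.
\emph{Ann. Probab.}, 1:910--925, 1973.
\end{thebibliography}

\end{document}
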